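# Type Two Cuts from Repeated Digits

Claude

*Autonomous unpublished manuscript*

**Abstract**

Answering a question of Keisler and Leth, Jin proved that type two cuts exist in every nonstandard universe, and indeed in every nonstandard model of Peano Arithmetic. We give a short proof by counting: if there were no such cut, some hyperinteger would have uncountably many different digits in standard positions. We also give direct proofs of Jin's companion results on bad cuts and very bad cuts.

# 0 Introduction

Let ${}^*\mathbb N$ be a nonstandard model of Peano Arithmetic, for instance the natural numbers of a nonstandard universe, and let $\mathbb N$ be its standard part. We include $0$ in both, which does not affect the notions below. A *cut* is a nonempty initial segment of ${}^*\mathbb N$ closed under addition. For a cut $U$ and a number $x$ put

$$M(U)=\{z:(\forall y\in U)\ yz\in U\},$$

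$$xU=\{y:(\exists z\in U)\ y<xz\},\qquad x/U=\{y:(\forall z\in U)\ yz<x\}.$$

The cut $U$ has *type two* if $U\ne xM(U)$ for all $x\in U$ and $U\neq x/M(U)$ for all $x\notin U$. We write $cof(U)$ for the least cardinality of a cofinal subset of $U$, and $coin(U)$ for the least cardinality of a coinitial subset of ${}^*\mathbb N\smallsetminus U$.

The division of cuts into types comes from Gonshor [G]. Keisler and Leth [KL] asked whether an $\omega_1$-saturated universe can lack type two cuts. Jin [J, Theorem 1] showed that it cannot, by combining a method of [KL] with Shelah's construction [Sh] of cuts with $cof(U)=coin(U)$. His proof builds countably many pairs of transfinite sequences at once, subject to seven inductive conditions. Each pair controls the rate at which the preceding pair closes up.

The proof in §1 uses a single chain of intervals. Prescribing the digits of a number one at a time, in a nonstandard base, produces nested intervals. If these have empty intersection, they give a type two cut. Otherwise we can make each of $\omega_1$ different digits occur in arbitrarily low nonstandard positions. Each of them must then occur in a standard position, which is absurd.

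The preparatory steps have antecedents. Claim 1.1 is a reduced form of [J, Claims 1.3–1.6], in which $M(U)$ is only bounded and not computed. Its counterpart for ordered groups belongs to the theory of non-ball cuts (see [K]). Claim 1.2 is in the spirit of the "treetops" arguments of Malliaris and Shelah [MS]. In particular, turning an unbounded path of internal sequences into a symmetric gap by the lexicographic order is an idea of Shelah (see [U, Lemma 2.2]). Such a path can also be obtained from the central theorem of [MS], whose proof ends with a pigeonhole argument at an asymmetric gap. Even in its streamlined form [U, Theorem 3.1], that proof needs a local saturation theorem, uniqueness of lower cofinalities and a coloring of pairs. The repeated digits, which we have not seen used elsewhere, make both that theorem and the construction of [Sh] unnecessary here.

The proof of the main theorem is entirely contained in §1 and uses none of these results. For completeness, §2 treats the remaining theorems of [J]. Throughout, $[r]$ is the integer part of $r$, logarithms have base $2$, and intervals consist of integers.

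# 1 Type Two Cuts

No saturation is assumed in this section.

**Theorem 1** *For every nonstandard $H\in{}^*\mathbb N$ there is a type two cut $U$ with $H\notin U$ and $cof(U)=coin(U)\leqslant coin(\mathbb N)$.*

**Proof:** Say that a nonempty interval $[s',s'+d')$ is *well inside* $[s,s+d)$ if there is room for a copy of it on each side, that is,

$$s+d'\leqslant s'\quad\text{and}\quad s'+2d'\leqslant s+d.$$

**Claim 1.1** Let $\delta$ be a limit ordinal. Let $J_\alpha=[s_\alpha,s_\alpha+d_\alpha)$, $\alpha<\delta$, be nonempty intervals, each well inside all earlier ones, with empty intersection. Then

$$U=\{y:(\exists\alpha<\delta)\ y\leqslant 2^{s_\alpha}\}$$

is a type two cut, and $cof(U)=coin(U)=\mathrm{cf}(\delta)$.

Proof of Claim 1.1: Since $s_{\alpha+1}>s_\alpha$, the initial segment $U$ is closed under doubling, so it is a cut. Every left endpoint is below every right endpoint, so $2^{s_\beta}\in U$ and $2^{s_\beta+d_\beta}\notin U$ for all $\beta<\delta$. Hence

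$$z<2^{d_\beta}\quad\text{for all } z\in M(U)\text{ and all }\beta<\delta.$$

Let $x\in U$, say $x\leqslant 2^{s_\alpha}$, and put $\beta=\alpha+1$. For $z\in M(U)$ we have $xz<2^{s_\alpha+d_\beta}\leqslant 2^{s_\beta}$. Thus $2^{s_\beta}$ belongs to $U$ but not to $xM(U)$.

Let $x\notin U$. The number $[\log x]$ is at least every left endpoint and lies outside some $J_\alpha$, so $x\geqslant 2^{s_\alpha+d_\alpha}$. Put $\beta=\alpha+1$. For $z\in M(U)$ we have $2^{s_\beta+d_\beta}z<2^{s_\beta+2d_\beta}\leqslant x$. Thus $2^{s_\beta+d_\beta}$ belongs to $x/M(U)$ but not to $U$.

So $U$ has type two. Finally, the numbers $2^{s_\alpha}$ increase strictly and are cofinal in $U$. The numbers $2^{s_\alpha+d_\alpha}$ decrease strictly and, as just seen, are coinitial in its complement. This proves the claim.

Suppose now that the theorem fails for $H$, and let $\lambda=coin(\mathbb N)$. By overspill choose a nonstandard $B$ with $2^{B^B}\leqslant H$. Write

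$$(x)_p=[x/B^p]\bmod B$$

for the digit of $x$ in position $p$ in base $B$.

**Claim 1.2** Let $\langle p_\alpha:\alpha<\lambda\rangle$ be a strictly decreasing sequence below $B$, and let $1\leqslant c_\alpha\leqslant B-2$ for $\alpha<\lambda$. Then there is an $x$ with $(x)_{p_\alpha}=c_\alpha$ for all $\alpha<\lambda$.

Proof of Claim 1.2: Call an interval $[kB^p,(k+1)B^p)$ a *$p$-block*. Two blocks that meet are nested. A $(p+1)$-block consists of $B$ consecutive $p$-blocks, on which the digit in position $p$ is $0,1,\dots,B-1$ respectively.

We recursively choose $p_\alpha$-blocks $J_\alpha\subseteq[0,B^B)$, each well inside all earlier ones, whose members have digit $c_\alpha$ in position $p_\alpha$. At any stage $\alpha\leqslant\lambda$, some $x<B^B$ lies in all the blocks already chosen. This is clear if $\alpha$ is zero or a successor. If $\alpha$ is a limit and there were no such $x$, Claim 1.1 would give the cut required by the theorem.

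If $\alpha=\lambda$, this $x$ proves the claim. Otherwise let $K$ be the $(p_\alpha+1)$-block containing $x$. It is contained in $[0,B^B)$, and in every earlier $J_\beta$ because $p_\alpha+1\leqslant p_\beta$. Let $J_\alpha$ be the $p_\alpha$-block in $K$ with digit $c_\alpha$. It is neither the first nor the last $p_\alpha$-block in $K$, so it is well inside every earlier $J_\beta$. This completes the recursion.

Fix a strictly decreasing sequence $\langle a_\alpha:\alpha<\lambda\rangle$ coinitial in ${}^*\mathbb N\smallsetminus\mathbb N$, with $a_0\leqslant B-2$.

**Claim 1.3** $\lambda$ is uncountable.

Proof of Claim 1.3: Under $\omega_1$-saturation this is immediate. In general, if $\lambda=\omega$, Claim 1.2 gives an $x$ with $(x)_{B-1-n}=a_n$ for all $n\in\mathbb N$. The statement

$$k<B\ \wedge\ (\forall j\leqslant k)\ (x)_{B-1-j}>k$$

holds for every standard $k$, hence by overspill for some nonstandard $k$. That $k$ lies below every $a_n$, contrary to coinitiality. This proves the claim.

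Now partition $\lambda$ into sets $S_\xi$, $\xi<\omega_1$, each of cardinality $\lambda$ and therefore unbounded in $\lambda$. By Claim 1.2 there is an $x$ such that

$$(x)_{a_\alpha}=a_\xi\quad\text{whenever }\alpha\in S_\xi .$$

By the least number principle in ${}^*\mathbb N$, there is a least position $n_\xi$ in which $x$ has the digit $a_\xi$. The positions $a_\alpha$ with $\alpha\in S_\xi$ are coinitial in ${}^*\mathbb N\smallsetminus\mathbb N$, so $n_\xi$ is standard. Different digits occupy different positions. Thus $\xi\mapsto n_\xi$ is an injection of $\omega_1$ into $\mathbb N$, a contradiction. $\square$

**Remarks:** (1) Overspill and the least number principle were applied only to arithmetic formulas with parameters. So the proof covers all nonstandard models of Peano Arithmetic, as Jin's does.

(2) Theorem 1 includes Shelah's result, quoted in [J], that below every nonstandard $H$ there is a cut with $cof(U)=coin(U)$.

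# 2 Bad Cuts and Very Bad Cuts

We now work in an $\omega_1$-saturated nonstandard universe. A structure is *internally presented* if its base set and each of its relations and functions are internal. Henson's *$\aleph_1$-isomorphism property* [H] says that elementarily equivalent, internally presented structures for a countable language are isomorphic.

Fix a nonstandard $H$ and let $\mathcal H=\{1,\dots,H\}$. For internal $A\subseteq\mathcal H$ let $\mu(A)=|A|/H$, where $|A|$ is the internal cardinality. This induces the Loeb measure on $\mathcal H$. Call an internal $A$ *large* if $\mu(A)$ is not infinitesimal.

Let $U$ be a cut with $H\notin U$. A set $O\subseteq\mathcal H$ is *$U$-open* if for each $x\in O$ there is a $y\in\mathcal H\smallsetminus U$ with $\mathcal H\cap(x-y,x+y)\subseteq O$. The cut is *bad* if no $U$-meager set has Loeb measure one, and *very bad* if all $U$-meager sets have Loeb measure zero.

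Call an interval of $\mathcal H$ *long* if its length is not in $U$. Every nonempty $U$-open set contains a long interval. Conversely, the points of a long interval whose distances from both ends lie outside $U$ form a nonempty $U$-open set. So $X$ is $U$-nowhere dense exactly when every long interval has a long subinterval missing $X$.

The next theorem is [J, Theorem 4]. We keep Jin's plan, based on [JS], of building the cut in a countable submodel. We do not need the two characterizations that he quotes from [JS] and [KL].

**Theorem 2** *Under the $\aleph_1$-isomorphism property, $\mathcal H$ has a bad cut.*

**Proof:** Blocks are now taken in base $2$. Let $h=[\log H]$. For internal $A\subseteq\mathcal H$, let $D(A,p,q)$ say that $p<q\leqslant h$ and that in some $q$-block every $p$-block meets $A$.

**Claim 2.1** If $A$ is large, $p<q\leqslant h$ and $q-p$ is nonstandard, then $D(A,p',q')$ holds for some $p<p'<q'\leqslant q$ with $q'-p'$ nonstandard.

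Proof of Claim 2.1: By overspill it suffices to achieve $q'-p'=k$ for each standard $k\geqslant1$. Suppose this fails for $k$. Then for every standard $n$, each $(q-nk)$-block contains a $(q-(n+1)k)$-block missing $A$. So $A$ fills at most the fraction $(1-2^{-k})^n$ of any $q$-block. Since $\mathcal H$ is covered by $q$-blocks of total length $2^{h+1}\leqslant 2H$, we get $\mu(A)\leqslant 2(1-2^{-k})^n$ for every standard $n$. This contradicts largeness and proves the claim.

Let $\mathfrak A$ be the structure whose base set is the disjoint union of $[0,h]$ and the internal power set of $\mathcal H$. Its relations are the order and the graph of addition on $[0,h]$, the relation $D$, and the sets $P_n=\{A:\mu(A)\geqslant 1/n\}$ for standard $n\geqslant 1$. Take a countable $\mathfrak B\prec\mathfrak A$ and list its large sets as $A_0,A_1,\dots$.

Starting from $p_0=0$ and $q_0=h$, use Claim 2.1 to choose $p_i<p_{i+1}<q_{i+1}\leqslant q_i$ with $D(A_i,p_{i+1},q_{i+1})$ and with $q_{i+1}-p_{i+1}$ as great as possible, hence nonstandard. Maximality is a first-order condition, so the choices can be made in $\mathfrak B$. Let $C$ be the set of numbers of $\mathfrak B$ below some $p_i$. Then $(\mathfrak B,C)$ satisfies the following first-order statements.

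(a) $C$ is a nonempty initial segment of the numbers and has no largest element.

(b$_n$) For every $A\in P_n$ there are $p\in C$ and $q\notin C$ with $D(A,p,q)$.

Take a copy of $(\mathfrak B,C)$ with base set $\mathbb N$, and apply $*$ to the base set and to each relation. By transfer, the resulting internally presented structure $({}^*\mathfrak B,{}^*C)$ is elementarily equivalent to $(\mathfrak B,C)$. So there is an isomorphism from ${}^*\mathfrak B$ onto $\mathfrak A$, and the image $C'$ of ${}^*C$ satisfies (a) and all (b$_n$) in $\mathfrak A$. By (a),

$$U=\{y:(\exists p\in C')\ y\leqslant 2^p\}$$

is a cut and $H\notin U$.

Suppose that the sets $X_n$, $n\in\mathbb N$, are $U$-nowhere dense and that their union has Loeb measure one. The union contains a large set $A$. Choose $p\in C'$, $q\notin C'$ and a $q$-block witnessing $D(A,p,q)$. All its $p$-blocks except possibly the first and last lie in $\mathcal H$, so its intersection $I_0$ with $\mathcal H$ is long. Choose long intervals $I_0\supseteq I_1\supseteq\cdots$ with $I_{n+1}\cap X_n=\emptyset$. Each $I_n$ contains a $p$-block and so meets $A$. By $\omega_1$-saturation some point of $A$ lies in every $I_n$, hence in no $X_n$. This contradiction shows that $U$ is bad. $\square$

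For [J, Theorem 5], the classical Bernstein construction suffices.

**Theorem 3** *Assume the $\aleph_1$-isomorphism property, and let $c\in\mathcal H$ with $c/H$ infinitesimal. Then some $X\subseteq\mathcal H$ has outer Loeb measure one, inner Loeb measure zero, and distance at least $c$ between any two distinct points.*

**Proof:** Replacing $c$ by $\max(c,[\sqrt H])$, we may assume that $c$ is nonstandard. By the isomorphism property for the empty language, all infinite internal sets have the same external cardinality $\kappa$. So we can list the large sets as $\langle A_\alpha:\alpha<\kappa\rangle$.

Divide $\mathcal H$ into consecutive intervals of length $c$, the last possibly shorter. Those meeting $A_\alpha$ form an internal set of size at least $|A_\alpha|/c$, which is infinite, so there are $\kappa$ of them. We can therefore recursively choose $x_\alpha\in A_\alpha$ in an interval that is neither equal nor adjacent to one used earlier.

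The points of $X=\{x_\alpha:\alpha<\kappa\}$ are at least $c$ apart. Since $X$ meets every large set, its outer measure is one. An internal subset of $X$ has at most $H/c+1$ elements, so the inner measure of $X$ is zero. $\square$

**Corollary 4** *Under the $\aleph_1$-isomorphism property, no cut is very bad.*

**Proof:** We follow [J, Corollary 6]. Every cut $U$ with $H\notin U$ is contained in $H/\mathbb N$. If $U=H/\mathbb N$, take a meager subset of the real unit interval of Lebesgue measure one. Its preimage under $x\mapsto st(x/H)$ is $U$-meager and has Loeb measure one.

Otherwise choose $c\in(H/\mathbb N)\smallsetminus U$ and take $X$ from Theorem 3. Every long interval has a long subinterval of length at most $c$. This contains at most one point of $X$, so it has a long subinterval missing $X$. Thus $X$ is $U$-nowhere dense and has outer Loeb measure one. $\square$

# References

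[G] H. Gonshor, *Remarks on the Dedekind completion of a nonstandard model of the reals*, Pacific J. Math. 118 (1985).

[H] C. W. Henson, *The isomorphism property in nonstandard analysis and its use in the theory of Banach spaces*, J. Symbolic Logic 39 (1974).

[J] R. Jin, *Type two cuts, bad cuts and very bad cuts*, arXiv:math/9604210.

[JS] R. Jin and S. Shelah, *The strength of the isomorphism property*, J. Symbolic Logic 59 (1994).

[KL] H. J. Keisler and S. C. Leth, *Meager sets on the hyperfinite time line*, J. Symbolic Logic 56 (1991).

[K] F.-V. Kuhlmann, *Selected methods for the classification of cuts, and their applications*, arXiv:1803.07806.

[MS] M. Malliaris and S. Shelah, *Cofinality spectrum theorems in model theory, set theory, and general topology*, J. Amer. Math. Soc. 29 (2016); arXiv:1208.5424.

[Sh] S. Shelah, *Vive la différence II. The Ax–Kochen isomorphism theorem*, Israel J. Math. 85 (1994).

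[U] D. Ulrich, *A streamlined proof of $\mathfrak p=\mathfrak t$*, arXiv:1810.09426.
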